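\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\usepackage[T1]{fontenc}

\newcommand{\bbE}{\mathbb E}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sub}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\Gel}{G^{\mathrm{el}}}
\newcommand{\pfitem}[1]{\medskip\noindent(#1).}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\RI}{RI}
\DeclareMathOperator{\LI}{LI}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
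\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Principal one-sided ideals and products of idempotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use principal one-sided ideals to study products of idempotent matrices over integral domains. We show that every singular $n\times n$ matrix over the ring of integers of a number field is a product of idempotents, unless $n=2$ and the ring is imaginary quadratic and non-Euclidean. This disproves the conjecture of Salce and Zanardo that a domain with this property for $n=2$ must be B\'ezout. For $n\geq3$, we determine exactly which matrices over an arbitrary Dedekind domain are products of idempotents.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

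Many natural semigroups are generated by their idempotents. Howie \cite{Howie} proved this for the non-bijective self-maps of a finite set, and Erdos \cite{Erdos} for the singular $n\times n$ matrices over a field. Over a ring, the answer depends on arithmetic. An integral domain $R$ is said to satisfy $\ID_n$ if every singular $n\times n$ matrix over $R$ is a product of idempotent matrices over $R$, and the theorem of Erdos led to the following problem:
\begin{itemize}
\item[] \emph{Which domains satisfy $\ID_n$? For those that do not, which matrices are products of idempotents?}
\end{itemize}
Laffey \cite{Laffey} showed that Euclidean domains satisfy $\ID_n$ for all $n$, and Fountain \cite{Fountain} studied principal ideal domains. Ruitenburg \cite{Ruitenburg} proved that a B\'ezout domain (one whose finitely generated ideals are principal) satisfies $\ID_n$ for all $n$ if and only if all its special linear groups are generated by elementary matrices. Bhaskara Rao \cite{Rao} showed that a projective-free domain satisfying $\ID_2$ is B\'ezout. Salce and Zanardo \cite{SZ} obtained the same conclusion for further classes of domains, and conjectured that it always holds:
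\begin{itemize}
\item[] \emph{Every domain satisfying $\ID_2$ is a B\'ezout domain.}
\end{itemize}
The closest earlier work is that of Cossu and Zanardo. In \cite{CZ1} they proved that a domain satisfying $\ID_2$ is Pr\"ufer, with $\SL_2$ generated by elementary matrices, and they verified the conjecture for many coordinate rings of curves and for the ring of integer-valued polynomials. In \cite{CZ2} they showed that over a real quadratic ring of integers, any $2\times2$ matrix that is a column times a row is a product of idempotents. Whether these rings satisfy $\ID_2$ was left open.

In this paper we show that they do, so that the conjecture is false: $\mathbb Z[\sqrt{10}]$ is a counterexample. We also characterise $\ID_2$ for arbitrary domains, decide $\ID_n$ for every ring of integers and every $n$, and answer both parts of the above problem for all Dedekind domains when $n\geq3$.

The method has parallels with East's analysis of principal one-sided ideals \cite{East}, whose terminology we use. For an idempotent $a$ of a semigroup $S$, he compares $Sa$ and $aS$ with the local monoid $aSa$ through the maps $x\mapsto ax$ and $x\mapsto xa$. The fibres of these maps over $a$ consist of the one-sided identities. The well-behaved elements of $Sa$ are those with $x\gL ax$, and when each of these lies below a right identity (\emph{RI-domination}), the idempotent-generated subsemigroup of $Sa$ is obtained from that of $aSa$ by adjoining the right identities. These results assume that $aSa$ is regular, which fails for matrices over a domain that is not a field. However, in a ring the domination property holds automatically, and the two fibres generate a group of units $\Ga_a$. Our results come from calculating $\Ga_a$ for every idempotent matrix $a$ of corank one, including those whose image is not free.

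The paper is arranged as follows. Section \ref{sect:prelim} fixes notation, and states the results we need on projective modules and $K_1$.

Section \ref{sect:rings} treats principal one-sided ideals in an arbitrary ring. We prove the domination property (Proposition \ref{prop:dom}), and show that the products of chains of one-sided identities starting at $a$ form the set $a\Ga_a$ (Theorem \ref{thm:chains}).

Section \ref{sect:domains} applies this to matrices over a domain. Theorem \ref{thm:regular} decides which regular matrices of corank one are products of idempotents, and Theorem \ref{thm:ID2} characterises $\ID_2$. For a class of domains containing all B\'ezout and all Dedekind domains, Theorem \ref{thm:IDn} shows that when $n\geq3$, the property $\ID_n$ is equivalent to elementary generation of $\SL_n$.

Section \ref{sect:Dedekind} describes the idempotent-generated subsemigroup of $M_n(R)$ for any Dedekind domain $R$ and any $n\geq3$ (Theorem \ref{thm:Dedekind}). It contains every matrix of rank at most $n-2$. In rank $n-1$ there is a single obstruction, which lies in $SK_1$ of an overring determined by the matrix.

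Section \ref{sect:SZ} returns to the conjecture. Rings of integers are dealt with in Theorem \ref{thm:number} and Corollary \ref{cor:SZ}. Theorem \ref{thm:classgroup} gives a second, independent, family of counterexamples: every abelian group is the class group of a Dedekind domain satisfying $\ID_n$ for all $n$.

\section{Preliminaries}\label{sect:prelim}

We refer to \cite{FS} for modules over domains, and to \cite{Milnor,Weibel} for $K$-theory. Rings have an identity, and domains are commutative. Module homomorphisms are written on the right and composed from left to right.

\subsection{Semigroups and idempotents}

For a semigroup $T$, we write $E(T)$ for the set of idempotents and $\bbE(T)$ for the subsemigroup it generates. The sets of right and left identities of $T$ are
\[
\RI(T)=\set{u\in T}{xu=x\ (\forall x\in T)}\qquad\text{and}\qquad \LI(T)=\set{u\in T}{ux=x\ (\forall x\in T)}.
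\]
A ring $S$ is regarded as a monoid under multiplication. Note that $\bbE(S)$ is closed under conjugation by units. Green's relation $\gL$ is given by $x\gL y\Leftrightarrow Sx=Sy$. For $a\in E(S)$ we put $a'=1-a$.

\subsection{Pr\"ufer and Dedekind domains}

Let $R$ be a domain. We always denote its field of fractions by $F$. The \emph{rank} of a module $M$ is the dimension of $F\otimes_RM$. The domain $R$ is \emph{Pr\"ufer} if its non-zero finitely generated ideals are invertible, and \emph{Dedekind} if it is also Noetherian; we count fields as Dedekind domains. The following facts are standard.

\begin{lemma}\label{lem:standard}
Let $R$ be a domain.
\begin{itemize}
\item[\emph{(i)}] A non-zero ideal is projective if and only if it is invertible, and every projective module of rank one is isomorphic to such an ideal. Any homomorphism between fractional ideals is multiplication by an element of $F$.
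\item[\emph{(ii)}] $R$ is Pr\"ufer if and only if its non-zero two-generated ideals are invertible. In this case every finitely generated torsion-free module is a direct sum of projective modules of rank one.
\item[\emph{(iii)}] If $R^n=W\oplus N$ with $N$ of rank one, then $N\cong(\bigwedge^{n-1}W)^{-1}$. \qed
\end{itemize}
\end{lemma}

We say that a Pr\"ufer domain has the \emph{$1\frac12$-generator property} if, for every finitely generated ideal $I$ and every non-zero $x\in I$, there exists $y\in I$ with $I=xR+yR$; cf.~\cite{HL}. B\'ezout domains and Dedekind domains have this property. We use it only through the next lemma.

\begin{lemma}\label{lem:cyclic}
Let $R$ be a Pr\"ufer domain with the $1\frac12$-generator property. If $N$ is a projective module of rank one and $\fa$ is a non-zero ideal, then $N/\fa N\cong R/\fa$.
\end{lemma}

\begin{proof}
We may assume that $N$ is an invertible ideal. Choosing a non-zero $x\in\fa N$ and writing $N=xR+yR$, we see that $N/\fa N$ is cyclic. Its annihilator is $\fa NN^{-1}=\fa$.
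\end{proof}

\subsection{Matrices}\label{subsect:matrices}

Let $R$ be a domain and $n\geq2$. We identify $S=M_n(R)$ with the endomorphism ring of the module $V=R^n$ of row vectors. Thus $f\in S$ has image $Vf$, and $f$ is \emph{singular} if $\rank(f)<n$. The only non-singular idempotent is $1$, so every other element of $\bbE(S)$ is singular. Since $V$ is free, we have $f\gL g$ if and only if $Vf=Vg$. If $a\in E(S)$ and $\ker(a)\sub\ker(f)$, then $af=f$.

For a submodule $M$ of $V$ we write $\ol M=FM\cap V$, and we call $M$ \emph{saturated} if $M=\ol M$. Direct summands and kernels of endomorphisms are saturated. A saturated submodule is not properly contained in any submodule of the same rank. If $R$ is Pr\"ufer, then Lemma \ref{lem:standard}(ii) shows that every saturated submodule is a summand; in particular, for each $f\in S$ there is then an idempotent with the same kernel as $f$.

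An \emph{elementary matrix} is one that differs from the identity in at most one entry, which is off the diagonal. We write $\EL_n(R)$ for the subgroup of $\SL_n(R)$ generated by these matrices.

\subsection[The group $SK_1$]{\boldmath The group $SK_1$}

An automorphism $h$ of a finitely generated projective $R$-module has a class $[h]$ in the abelian group $K_1(R)$, which we write additively. This class is invariant under isomorphism, is additive with respect to composition and direct sums, and is zero if $h$ is block unitriangular for some direct decomposition. The subgroup $SK_1(R)$ is the kernel of the determinant.

Now let $R$ be a Dedekind domain. By a \emph{prime} of $R$ we mean a non-zero prime ideal. For a finite set $\Si$ of primes, we put
\[
R_\Si=\set{x\in F}{x\in R_\p\text{ for every prime }\p\notin\Si}.
\]
This is a Dedekind domain, and its primes are the ideals $\p R_\Si$ with $\p\notin\Si$.

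Part (i) of the next theorem is due to Bass, Milnor and Serre \cite[Section 4]{BMS}. Parts (ii) and (iii) describe the transfer map and the localisation sequence; see \cite[Sections 4, 5 and 7]{Quillen} or \cite[Chapter V]{Weibel}.

\begin{thm}\label{thm:K}
Let $R$ be a Dedekind domain.
\begin{itemize}
\item[\emph{(i)}] For $n\geq3$, the homomorphism $\SL_n(R)\to SK_1(R):t\mapsto[t]$ is surjective, with kernel $\EL_n(R)$.
\item[\emph{(ii)}] For each prime $\p$ there is a homomorphism $\tau_\p:(R/\p)^\times\to K_1(R)$ with the following property. Suppose $M\sub H$ are finitely generated projective modules with $H/M\cong R/\p$, and $h$ is an automorphism of $H$ with $Mh=M$ that acts on $H/M$ as the scalar $\lambda$. Then $\tau_\p(\lambda)=[h]-[h|_M]$.
\item[\emph{(iii)}] For any finite set $\Si$ of primes, the kernel of $K_1(R)\to K_1(R_\Si)$ is $\sum_{\p\in\Si}\im(\tau_\p)$. \qed
\end{itemize}
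\end{thm}

\section{Principal one-sided ideals of rings}\label{sect:rings}

This section parallels \cite[Sections 3.3 and 3.4]{East} for rings, with addition taking the place of the regularity assumptions made there.
\begin{itemize}
\item[] {\bf\boldmath Throughout this section, $S$ is an arbitrary ring and $a\in E(S)$.}
\end{itemize}

\subsection{One-sided identities and domination}

The maps
\[
\phi:Sa\to aSa:x\mapsto ax\qquad\text{and}\qquad\psi:aS\to aSa:x\mapsto xa
\]
are surjective, and preserve sums and products. Their kernels are $a'Sa$ and $aSa'$. The product of two elements of the same kernel is zero, so
\[
U_a^-=1+a'Sa\qquad\text{and}\qquad U_a^+=1+aSa'
\]
are groups of units, in each of which $(1+x)(1+y)=1+x+y$.

\begin{lemma}\label{lem:RI}
We have
\begin{itemize}
\item[\emph{(i)}] $\RI(Sa)=a\phi^{-1}=\set{s^{-1}as}{s\in U_a^-}$,
\item[\emph{(ii)}] $\LI(aS)=a\psi^{-1}=\set{s^{-1}as}{s\in U_a^+}$,
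\item[\emph{(iii)}] $a\cdot s^{-1}as=as$ for all $s\in U_a^-\cup U_a^+$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). An element $u\in Sa$ is a right identity of $Sa$ precisely when $au=a$. Thus $\RI(Sa)=a\phi^{-1}=a+a'Sa$. For $y\in a'Sa$ we have $ay=0$ and $ya=y$, so $a+y=(1+y)a(1-y)$.

\pfitem{ii} This is dual.

\pfitem{iii} This follows from $as^{-1}a=a$.
\end{proof}

The next result is the form that RI-domination takes in a ring.

\begin{prop}\label{prop:dom}
For $x\in S$, we have $x\gL ax$ if and only if $x=ux$ for some $u\in\RI(Sa)$.
\end{prop}

\begin{proof}
If $x=ux$ with $u\in Sa$, then $x=u(ax)$, so $x\gL ax$. Conversely, suppose $x=wax$ with $w\in S$. Then $u=a+a'wa$ belongs to $a\phi^{-1}=\RI(Sa)$, and $ux=ax+a'x=x$.
\end{proof}

\subsection{Chains of idempotents}

We define the group
\[
\Ga_a=\langle U_a^-\cup U_a^+\rangle.
\]
An \emph{$a$-chain} is a sequence of idempotents $e_0,e_1,\ldots,e_k$, where $k\geq0$ and $e_0=a$, such that $e_{i+1}\in\RI(Se_i)\cup\LI(e_iS)$ for all $i<k$. These are the $E$-sequences of Nambooripad \cite{Nambooripad} that begin at $a$.

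\begin{thm}\label{thm:chains}
The set of all products $e_0e_1\cdots e_k$ of $a$-chains is $a\Ga_a$. In particular, $a\Ga_a\sub\bbE(S)$.
\end{thm}

\begin{proof}
Say that an $a$-chain $e_0,\ldots,e_k$ \emph{represents} $t\in\Ga_a$ if $e_0\cdots e_k=at$ and $e_k=t^{-1}at$. The chain with $k=0$ represents $1$.

Suppose $e_0,\ldots,e_k$ represents $t$. Conjugation by $t$ is an automorphism of $S$ taking $a$ to $e_k$. So by Lemma \ref{lem:RI}(i) and (ii), the possible next terms of the chain are precisely the elements
\[
e_{k+1}=t^{-1}(s^{-1}as)t\qquad\text{for }s\in U_a^-\cup U_a^+.
\]
For such a term, Lemma \ref{lem:RI}(iii) gives $e_0\cdots e_{k+1}=a(s^{-1}as)t=ast$, so the extended chain represents $st$. It follows by induction that every $a$-chain represents an element of $\Ga_a$, and that every element of $\Ga_a$ is represented.
\end{proof}

\section{Matrices over integral domains}\label{sect:domains}

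We first use Theorem \ref{thm:chains} to deal with matrices of corank one whose image is a summand; these are the regular ones. We then reduce other matrices to this case by enlarging their images.
\begin{itemize}
\item[] {\bf\boldmath From now on, $R$ is a domain, $n\geq2$, $V=R^n$ and $S=M_n(R)$.}
\end{itemize}
Since its generators are unipotent, $\Ga_a$ is a subgroup of $\SL_n(R)$ for every $a\in E(S)$.

\subsection{Regular matrices of corank one}

\begin{lemma}\label{lem:tails}
Suppose $f=e_1\cdots e_k$ has rank $n-1$, where $e_i\in E(S)\setminus\{1\}$, and put $f_i=e_i\cdots e_k$. Then each $e_i$ and each $f_i$ has rank $n-1$, and
\[
\ker(f_i)=\ker(e_i)\qquad\text{and}\qquad Vf=Vf_1\sub Vf_2\sub\cdots\sub Vf_k=\ol{Vf}.
\]
\end{lemma}

\begin{proof}
We have $n-1=\rank(f)\leq\rank(f_i)\leq\rank(e_i)\leq n-1$. Thus $\ker(e_i)\sub\ker(f_i)$ are saturated submodules of rank one, and so they coincide. The inclusions follow from $f_i=e_if_{i+1}$. Finally, $Vf_k=Ve_k$ is a summand of rank $n-1$ containing $Vf$.
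\end{proof}

\begin{lemma}\label{lem:at}
Suppose $f\in S$ has rank $n-1$, and that $Vf$ is a summand of $V$. If $a\in E(S)$ and $\ker(a)=\ker(f)$, then $f=at$ for some $t\in\SL_n(R)$.
\end{lemma}

\begin{proof}
Write $V=Va\oplus N=Vf\oplus N'$, where $N=\ker(a)$. Now $f$ maps $Va$ isomorphically onto $Vf$, so $N\cong N'$ by Lemma \ref{lem:standard}(iii). Hence $f|_{Va}$ extends to an automorphism $t$ of $V$, and $at=af=f$. As $N$ has rank one, we may multiply $t|_N$ by a unit of $R$ to ensure that $\det(t)=1$.
\end{proof}

\begin{thm}\label{thm:regular}
Let $a\in E(S)$ have rank $n-1$, and let $t\in\SL_n(R)$. Then
\[
at\in\bbE(S)\ \Leftrightarrow\ t\in\Ga_a.
\]
\end{thm}

\begin{proof}
The backwards implication is part of Theorem \ref{thm:chains}. For the converse, suppose $f=at=e_1\cdots e_k$ with $e_i\in E(S)\setminus\{1\}$, and keep the notation of Lemma \ref{lem:tails}.

Since $Vf$ is a summand, the modules $Vf_i$ are all equal. Thus for $i<k$ we have $f_{i+1}\gL f_i=e_if_{i+1}$, and Proposition \ref{prop:dom} gives $u_i\in\RI(Se_i)$ with $u_if_{i+1}=f_{i+1}$. It follows that $\ker(u_i)\sub\ker(f_{i+1})=\ker(e_{i+1})$. Equality holds here, because $u_i$ is conjugate to $e_i$ and so has rank $n-1$.

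If two idempotents $u$ and $e$ have the same kernel, then $ue=e$ and $eu=u$, so that $e\in\LI(uS)$. Therefore $e_{i+1}\in\LI(u_iS)$ for $i<k$, and also $e_1\in\LI(aS)$. This shows that
\[
a,\ e_1,\ u_1,\ e_2,\ \ldots,\ u_{k-1},\ e_k
\]
is an $a$-chain. Its product is $f$, as $ae_1=e_1$ and $e_iu_i=e_i$. By Theorem \ref{thm:chains}, $at=at_0$ for some $t_0\in\Ga_a$.

The matrix $s=tt_0^{-1}$ fixes $Va$ pointwise and has determinant $1$, so it acts trivially on the rank one module $V/Va$. Thus $s-1\in a'Sa$, and $t=st_0\in\Ga_a$.
\end{proof}

\begin{cor}\label{cor:necessary}
If $R$ satisfies $\ID_n$, then $R$ is Pr\"ufer, and $\Ga_a=\SL_n(R)$ for every idempotent $a$ of rank $n-1$. In particular, $\SL_n(R)=\EL_n(R)$.
\end{cor}

\begin{proof}
Let $x,y\in R$, not both zero, and put $f=\mat x0y0\oplus1_{n-2}$. By Lemma \ref{lem:tails}, $\ker(f)$ is a summand. Hence $Vf\cong(xR+yR)\oplus R^{n-2}$ is projective, and $R$ is Pr\"ufer by Lemma \ref{lem:standard}. The second claim follows from Theorem \ref{thm:regular}. For the third, note that $\Ga_a\sub\EL_n(R)$ when $a=1_{n-1}\oplus0$.
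\end{proof}

\begin{rem}
For $n=2$, the first and last claims of Corollary \ref{cor:necessary} were proved in \cite{CZ1}. The idea of rewriting a regular product of idempotents as the product of a chain is due to FitzGerald \cite{FitzGerald}. When all summands are free, the relationship between such products and elementary matrices goes back to \cite{Fountain,Ruitenburg}; see also \cite{FL}.
\end{rem}

\subsection[Enlarging the image, and the property $\ID_2$]{\boldmath Enlarging the image, and the property $\ID_2$}

Proposition \ref{prop:dom} concerns elements $g$ for which $g\gL ag$. The next lemma exploits those for which this fails, so that $g$ has a larger image than $ag$.

\begin{lemma}\label{lem:enlarge}
Let $f\in S$ and $a\in E(S)$ have the same kernel $N$.
\begin{itemize}
\item[\emph{(i)}] For any homomorphism $h:N\to V$, there exists $g\in S$ with $f=ag$ and $Vg=Vf+Nh$.
\item[\emph{(ii)}] If $f$ is singular, then $f=ag$ for some $g\in S$ of rank $n-1$.
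\end{itemize}
\end{lemma}

\begin{proof}
(i). Let $g$ agree with $f$ on $Va$, and with $h$ on $N$.

\pfitem{ii} Choose a hyperplane of $F^n$ containing $Vf$. Since $N$ has rank $n-\rank(f)$, there is an $F$-linear map from $FN$ onto a complement of $F(Vf)$ in this hyperplane. A non-zero multiple $h$ of this map takes $N$ into $V$, and we apply (i).
\end{proof}

For invertible ideals $I$ and $J$, we write $I\leadsto J$ if $J=I+xI^{-1}$ for some $x\in F$.

\begin{thm}\label{thm:ID2}
A domain $R$ satisfies $\ID_2$ if and only if the following all hold:
\begin{itemize}
\item[\emph{(i)}] $R$ is Pr\"ufer,
\item[\emph{(ii)}] $\Ga_a=\SL_2(R)$ for every idempotent $a\in M_2(R)$ of rank one,
\item[\emph{(iii)}] for all non-zero two-generated ideals $I\sub J$, there is a sequence $I=I_1\leadsto\cdots\leadsto I_k=J$.
\end{itemize}
\end{thm}

\begin{proof}
($\Rightarrow$). Corollary \ref{cor:necessary} gives (i) and (ii). Let $I\sub J$ be as in (iii). Since $J$ is a projective quotient of $V=R^2$, we may identify it with a summand of $V$, and then choose $f\in S$ with $Vf=I$. Factorise $f$ as in Lemma \ref{lem:tails}, and put $I_i=Vf_i$. Then $I_1=I$, $I_k=J$, and
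\[
I_{i+1}=Ve_if_{i+1}+\ker(e_i)f_{i+1}=I_i+\ker(e_i)f_{i+1}.
\]
Since $\ker(e_i)=\ker(f_i)$, we have $Ve_i\cong I_i$, and so $\ker(e_i)\cong I_i^{-1}$ by Lemma \ref{lem:standard}(iii). Lemma \ref{lem:standard}(i) now gives $I_i\leadsto I_{i+1}$.

\pfitem{$\Leftarrow$} The zero matrix is idempotent, so let $f$ have rank one. The summand $\ol{Vf}$ is two-generated; we identify it with an ideal $J$, and $Vf$ with an ideal $I\sub J$. We use induction on the length $k$ of a sequence as in (iii). Choose $a\in E(S)$ with $\ker(a)=\ker(f)$.

If $k=1$, then $f\in a\SL_2(R)=a\Ga_a\sub\bbE(S)$, by Lemma \ref{lem:at} and Theorem \ref{thm:chains}. If $k\geq2$, write $I_2=I+xI^{-1}$. Since $\ker(f)\cong I^{-1}$, there is a homomorphism $\ker(f)\to J$ with image $xI^{-1}$. By Lemma \ref{lem:enlarge}(i), $f=ag$ with $Vg=I_2$, and $g\in\bbE(S)$ by induction.
\end{proof}

\subsection[Domains with the $1\frac12$-generator property]{\boldmath Domains with the $1\frac12$-generator property}

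For these domains the image can always be enlarged to a summand, so only the groups $\Ga_a$ matter. The extra information about quotients in the next result will be needed in Section \ref{sect:Dedekind}.

\begin{prop}\label{prop:factor}
Let $R$ be a Pr\"ufer domain with the $1\frac12$-generator property, and let $f\in S$ have rank $n-1$. Let
\[
Vf=M_0\sub M_1\sub\cdots\sub M_k=\ol{Vf}
\]
be a series with cyclic quotients; such a series exists since $\ol{Vf}$ is finitely generated. Then $f=a_0a_1\cdots a_kt$, where $t\in\SL_n(R)$, each $a_i$ is an idempotent of rank $n-1$, and
\[
Va_i/Va_{i-1}a_i\cong M_i/M_{i-1}\qquad\text{for $1\leq i\leq k$.}
\]
\end{prop}

\begin{proof}
We construct $f_0,\ldots,f_k\in S$ with $Vf_i=M_i$, starting with $f_0=f$. In each case we choose an idempotent $a_i$ with $\ker(a_i)=\ker(f_i)$.

Suppose $f_{i-1}$ has been constructed, and put $N=\ker(f_{i-1})$. The cyclic torsion module $M_i/M_{i-1}$ is isomorphic to $R/\fa$ for some $\fa\neq0$, so by Lemma \ref{lem:cyclic} there is a surjection $N\to M_i/M_{i-1}$. As $N$ is projective, this lifts to a map $h:N\to M_i$. Lemma \ref{lem:enlarge}(i) then gives $f_i$ with $f_{i-1}=a_{i-1}f_i$ and $Vf_i=M_{i-1}+Nh=M_i$.

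By Lemma \ref{lem:at}, $f_k=a_kt$ with $t\in\SL_n(R)$, and so $f=a_0\cdots a_kt$. Finally, $f_i$ maps $Va_i$ isomorphically onto $M_i$, and it maps $Va_{i-1}a_i$ onto $Va_{i-1}f_i=M_{i-1}$.
\end{proof}

The proof of the next lemma adapts Suslin's argument \cite{Suslin} for the normality of $\EL_n(R)$ to a decomposition of $V$ into summands that need not be free.

\begin{lemma}\label{lem:Suslin}
If $R$ is Pr\"ufer and $n\geq3$, then $\EL_n(R)\sub\Ga_a$ for every idempotent $a$ of rank $n-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:standard}(ii), we may write $1=p_1+\cdots+p_n$, where the $p_i$ are orthogonal idempotents of rank one and $p_n=a'$. Each $p_i$ has trace $1$, so its entries generate the unit ideal, and $1$ is a sum of elements $xp_iy$ with $x,y\in S$. We will use the identity
\begin{equation}\label{eq:comm}
(1+x)(1+y)(1-x)(1-y)=1+xy\qquad\text{whenever $x^2=y^2=yx=0$.}
\end{equation}

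\noindent{\bf Step 1.} We claim that $1+p_iSp_j\sub\Ga_a$ for $i\neq j$. This holds by definition if $n\in\{i,j\}$. Otherwise each element of $p_iSp_j$ is a sum of products $xy$ with $x\in p_iSp_n$ and $y\in p_nSp_j$, and the claim follows from \eqref{eq:comm}, since $p_iSp_j$ has square zero. Consequently, $\Ga_a$ contains $U_{p_k}^-$ and $U_{p_k}^+$ for every $k$.

\medskip\noindent{\bf Step 2.} Let $v$ be a row and $c$ a column over $R$, with $vc=0$ and with $p_kc=0$ for some $k$. We claim that $1+cv\in\Ga_a$. Put $w=vp_k'$. Then $vp_kc=wc=0$, so
\[
1+cv=(1+cvp_k)(1+cw),
\]
and the first factor lies in $U_{p_k}^-$. For the second, let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $V$, and put
\[
x_l=c\varepsilon_lp_k\in p_k'Sp_k\qquad\text{and}\qquad y_l=p_k\varepsilon_l^{\mathsf T}w\in p_kSp_k'.
\]
Then $y_lx_l=0$, so $1+x_ly_l\in\Ga_a$ by \eqref{eq:comm} and Step 1. Now $x_ly_l$ is $cw$ multiplied by the $l$th diagonal entry of $p_k$. Since $(cw)^2=0$ and $p_k$ has trace $1$, we obtain $1+cw=\prod_l(1+x_ly_l)\in\Ga_a$.

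\medskip\noindent{\bf Step 3.} An elementary matrix has the form $1+cv$, where $vc=0$ and $vd=1$ for some column $d$. For $1\leq i,j\leq n$, define the column
\[
c_{ij}=(vp_jd)\,p_ic-(vp_ic)\,p_jd.
\]
Then $vc_{ij}=0$ and $\sum_{i,j}c_{ij}=(vd)c-(vc)d=c$, so $1+cv=\prod_{i,j}(1+c_{ij}v)$. Since $n\geq3$ there exists $k\notin\{i,j\}$, and $p_kc_{ij}=0$ for any such $k$. Thus each factor lies in $\Ga_a$ by Step 2.
\end{proof}

\begin{thm}\label{thm:IDn}
Let $R$ be a Pr\"ufer domain with the $1\frac12$-generator property.
\begin{itemize}
\item[\emph{(i)}] For $n\geq2$, $R$ satisfies $\ID_n$ if and only if $\Ga_a=\SL_n(R)$ for every idempotent $a$ of rank $n-1$.
\item[\emph{(ii)}] For $n\geq3$, $R$ satisfies $\ID_n$ if and only if $\SL_n(R)=\EL_n(R)$.
\end{itemize}
\end{thm}

\begin{proof}
Both conditions are necessary, by Corollary \ref{cor:necessary}. Suppose the condition in (i) holds. If $f$ has rank $n-1$, then $f=a_0\cdots a_kt$ as in Proposition \ref{prop:factor}, and $a_kt\in\bbE(S)$ by Theorem \ref{thm:chains}, so $f\in\bbE(S)$. Lemma \ref{lem:enlarge}(ii) extends this to all singular matrices. When $n\geq3$, the condition in (ii) implies that in (i), by Lemma \ref{lem:Suslin}.
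\end{proof}

\begin{rem}
Over a B\'ezout domain all idempotents of rank $n-1$ are conjugate, so part (ii) also holds for $n=2$. Taking all $n$ together, we recover the commutative case of Ruitenburg's theorem \cite{Ruitenburg}.
\end{rem}

\section{Dedekind domains}\label{sect:Dedekind}

We now describe $\bbE(S)$ whether or not $\ID_n$ holds.
\begin{itemize}
\item[] {\bf\boldmath Throughout this section, $R$ is a Dedekind domain and $n\geq3$.}
\end{itemize}

\subsection[Products of idempotents and classes in $SK_1$]{\boldmath Products of idempotents and classes in $SK_1$}

\begin{lemma}\label{lem:GaEL}
If $a\in E(S)$ has rank $n-1$, then $\Ga_a=\EL_n(R)$. Thus, for $t\in\SL_n(R)$,
\[
at\in\bbE(S)\ \Leftrightarrow\ t\in\EL_n(R)\ \Leftrightarrow\ [t]=0.
\]
\end{lemma}

\begin{proof}
The generators of $\Ga_a$ are block unitriangular for $V=Va\oplus Va'$, so $\Ga_a\sub\EL_n(R)$ by Theorem \ref{thm:K}(i). Lemma \ref{lem:Suslin} gives the reverse inclusion. The equivalences follow from Theorems \ref{thm:regular} and \ref{thm:K}(i).
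\end{proof}

\begin{lemma}\label{lem:transfer}
Let $M$ be a finitely generated projective module of rank at least $2$.
\begin{itemize}
\item[\emph{(i)}] Suppose $M\sub H$, where $H$ is projective and $H/M\cong R/\p$ for a prime $\p$. For any $\xi\in\im(\tau_\p)$, there is an automorphism $h$ of $H$ of determinant $1$ with $Mh=M$, $[h]=0$ and $[h|_M]=\xi$.
\item[\emph{(ii)}] Every element of $SK_1(R)$ is the class of an automorphism of $M$ of determinant $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). Write $\xi=-\tau_\p(\lambda)$. The vector space $H/\p H$ has dimension at least $2$, and $M/\p H$ is a hyperplane in it. So $H/\p H$ has an automorphism $h_0$ of determinant $1$ that preserves this hyperplane and acts as $\lambda$ on the quotient.

Write $H=\bigoplus_iL_i$ with each $L_i$ of rank one. Since $R/\p$ is a field, $h_0$ is a product of automorphisms $1+x$, where $x:L_i/\p L_i\to L_j/\p L_j$ and $i\neq j$. Each such $x$ lifts to a map $L_i\to L_j$. The product $h$ of the resulting unitriangular automorphisms of $H$ has determinant $1$ and class $0$. It induces $h_0$, so $Mh=M$, and Theorem \ref{thm:K}(ii) gives $[h|_M]=-\tau_\p(\lambda)=\xi$.

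\pfitem{ii} Any $t\in\SL_3(R)$ lies in $\EL_3(F)$, and hence in $\EL_3(R_\Si)$ for some finite $\Si$. By Theorem \ref{thm:K}(i) and (iii), $SK_1(R)$ is therefore contained in $\sum_\p\im(\tau_\p)$. The classes of the determinant $1$ automorphisms of $M$ form a group, so it suffices to show that this group contains each $\im(\tau_\p)$. To do so, write $M=L\oplus M'$ with $L$ of rank one, and apply (i) with $H=\p^{-1}L\oplus M'$.
\end{proof}

For a singular matrix $x\in S$, we define
\[
T(x)=\set{[s]}{s\in\SL_n(R),\ xs\in\bbE(S)}\sub SK_1(R).
\]

\begin{lemma}\label{lem:T}
Let $x,y\in S$ be singular.
\begin{itemize}
\item[\emph{(i)}] For $s\in\SL_n(R)$, we have $[s]\in T(x)\Leftrightarrow xs\in\bbE(S)\Leftrightarrow sx\in\bbE(S)$.
\item[\emph{(ii)}] $T(x)+T(y)\sub T(xy)$.
\item[\emph{(iii)}] If $a,b\in E(S)$ have rank $n-1$, and $Vb/Vab\cong R/\p$ for a prime $\p$, then $\im(\tau_\p)\sub T(ab)$.
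\end{itemize}
\end{lemma}

\begin{proof}
(i). The matrices $xs$ and $sx$ are conjugate, so we need only show that $[s]\in T(x)$ implies $xs\in\bbE(S)$. Choose $s_0\in\SL_n(R)$ with $[s_0]=[s]$ and $xs_0\in\bbE(S)$. The image of $xs_0$ lies in a saturated submodule of rank $n-1$, so $xs_0=xs_0b$ for some idempotent $b$ of rank $n-1$. Then $xs=(xs_0)(bs_0^{-1}s)$, and the second factor lies in $\bbE(S)$ by Lemma \ref{lem:GaEL}.

\pfitem{ii} If $[s]\in T(x)$ and $[t]\in T(y)$, then $(sx)(yt)\in\bbE(S)$ by (i). This matrix is conjugate to $xy(ts)$.

\pfitem{iii} Let $\xi\in\im(\tau_\p)$, and take $h$ as in Lemma \ref{lem:transfer}(i), with $H=Vb$ and $M=Vab$. Since $M$ has rank $n-1$, the matrix $b$ maps $Va$ isomorphically onto $M$. Let $h_1$ be the automorphism of $Va$ that corresponds to $h|_M$ under this isomorphism, and put
\[
s=h_1\oplus1_{\ker(a)}\qquad\text{and}\qquad t=h\oplus1_{\ker(b)}.
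\]
Then $s,t\in\SL_n(R)$, with $[s]=\xi$ and $[t]=0$. Also $sab=abt$, since both sides vanish on $\ker(a)$ and both send $w\in Va$ to $wbh$. By Lemma \ref{lem:GaEL} we have $bt\in\bbE(S)$. Hence $sab\in\bbE(S)$, and $\xi\in T(ab)$ by (i).
\end{proof}

\subsection{The idempotent-generated subsemigroup}

Let $f\in S$ have rank $n-1$. We write $\Si(f)$ for the finite set of primes containing all the $(n-1)\times(n-1)$ minors of $f$, and we put
\[
R_f=R_{\Si(f)}.
\]
So $\p\in\Si(f)$ precisely when the rank of $f$ drops modulo $\p$. As $\ol{Vf}$ is a summand of rank $n-1$, this happens if and only if $Vf+\p\ol{Vf}\neq\ol{Vf}$. In other words,
\begin{equation}\label{eq:support}
\p\in\Si(f)\ \Leftrightarrow\ R/\p\text{ is a composition factor of the finite length module }\ol{Vf}/Vf.
\end{equation}

\begin{thm}\label{thm:Dedekind}
Let $R$ be a Dedekind domain, and let $n\geq3$. A matrix $f\in M_n(R)$ is a product of idempotents if and only if one of the following holds:
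\begin{itemize}
\item[\emph{(i)}] $f=1$,
\item[\emph{(ii)}] $\rank(f)=n-1$, and $f=fuf$ for some $u\in\EL_n(R_f)$,
\item[\emph{(iii)}] $\rank(f)\leq n-2$.
\end{itemize}
\end{thm}

\begin{proof}
Matrices of rank $n$ were dealt with in Section \ref{subsect:matrices}, so two cases remain.

\medskip\noindent{\bf Case 1.} Suppose $\rank(f)=n-1$. Assume first that $f\in\bbE(S)$. No prime of $R_f$ contains all the $(n-1)\times(n-1)$ minors of $f$. So by \eqref{eq:support}, applied over $R_f$, the image of $f$ in $R_f^n$ is a summand. By Lemma \ref{lem:at}, $f=at$ for some idempotent $a\in M_n(R_f)$ of rank $n-1$ and some $t\in\SL_n(R_f)$. Lemma \ref{lem:GaEL} gives $t\in\EL_n(R_f)$, and we have $ft^{-1}f=f$.

Conversely, assume that $f=fuf$ with $u\in\EL_n(R_f)$. Apply Proposition \ref{prop:factor} to a composition series of $\ol{Vf}/Vf$, with factors $R/\p_1,\ldots,R/\p_k$. This gives
\[
f=gt,\qquad\text{where}\quad g=a_0\cdots a_k,\quad t\in\SL_n(R)\quad\text{and}\quad Va_i/Va_{i-1}a_i\cong R/\p_i.
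\]
Now $b=fu$ is an idempotent of rank $n-1$ in $M_n(R_f)$, and $bu^{-1}t^{-1}=g$ is a product of idempotents. Lemma \ref{lem:GaEL}, applied over $R_f$, shows that $u^{-1}t^{-1}\in\EL_n(R_f)$. Hence $[t]$ lies in the kernel of $K_1(R)\to K_1(R_f)$. By Theorem \ref{thm:K}(iii) and \eqref{eq:support},
\[
[t]\in\im(\tau_{\p_1})+\cdots+\im(\tau_{\p_k}).
\]
Since $g=a_0(a_0a_1)(a_1a_2)\cdots(a_{k-1}a_k)$ and $0\in T(a_0)$, parts (ii) and (iii) of Lemma \ref{lem:T} give $[t]\in T(g)$. Part (i) then gives $f=gt\in\bbE(S)$.

\medskip\noindent{\bf Case 2.} Suppose $\rank(f)\leq n-2$, and choose $a\in E(S)$ with kernel $N=\ker(f)$. By Lemma \ref{lem:enlarge}(ii), $f=ag$ for some $g$ of rank $n-1$. By Proposition \ref{prop:factor}, $T(g)$ is non-empty. Since $N$ has rank at least $2$, Lemma \ref{lem:transfer}(ii) gives an automorphism $h$ of $N$ of determinant $1$ with $[h]\in T(g)$. Put $s=1_{Va}\oplus h$. Then $as=a$, and $sg\in\bbE(S)$ by Lemma \ref{lem:T}(i). Thus $f=a(sg)\in\bbE(S)$.
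\end{proof}

\begin{cor}\label{cor:SK1}
Let $R$ be a Dedekind domain.
\begin{itemize}
\item[\emph{(i)}] For each $n\geq3$, $R$ satisfies $\ID_n$ if and only if $SK_1(R)=0$.
\item[\emph{(ii)}] If $R$ satisfies $\ID_2$, then it satisfies $\ID_n$ for all $n\geq2$.
\end{itemize}
\end{cor}

\begin{proof}
(i). Combine Theorems \ref{thm:IDn}(ii) and \ref{thm:K}(i).

\pfitem{ii} By Corollary \ref{cor:necessary}, $\SL_2(R)=\EL_2(R)$. Lemma \ref{lem:transfer}(ii), with $M=R^2$, then gives $SK_1(R)=0$.
\end{proof}

\begin{rem}
The ring $R_f$ cannot be replaced by $R$ in Theorem \ref{thm:Dedekind}, and the condition in (ii) can fail. Consider the Dedekind domain $R=\mathbb R[x,y]/(x^2+y^2-1)$. The rotation matrix $\rho=\mat xy{-y}x$ has non-zero class in $SK_1(R)$; see \cite[Section 7]{Milnor}. So by Lemma \ref{lem:GaEL}, $f=\rho\oplus0\in M_3(R)$ is not a product of idempotents. On the other hand, $g=(1-x)f$ is such a product. Indeed, $R_g=\mathbb R[z,(1+z^2)^{-1}]$, where $z=y/(1-x)$. This ring is Euclidean, so $\SL_3(R_g)=\EL_3(R_g)$, and Lemma \ref{lem:at} supplies the required matrix $u$.
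\end{rem}

\section{The conjecture of Salce and Zanardo}\label{sect:SZ}

When $n=2$ the commutator calculations of Lemma \ref{lem:Suslin} are not available, and we calculate the groups $\Ga_a$ by means of congruence subgroups instead.

\subsection[A criterion for $\ID_2$]{\boldmath A criterion for $\ID_2$}

For a non-zero ideal $J$ of a Dedekind domain $R$, we define
\[
G(J)=\big\{\mat\alpha\beta\gamma\delta\in\SL_2(R):\alpha-1,\ \beta,\ \delta-1\in J\big\}.
\]
We write $\Gel(J)$ for the subgroup of $G(J)$ generated by the matrices $\mat1\beta01$ with $\beta\in J$, and $\mat10\gamma1$ with $\gamma\in R$. Note that $G(R)=\SL_2(R)$ and $\Gel(R)=\EL_2(R)$.

\begin{prop}\label{prop:criterion}
Let $R$ be a Dedekind domain. Suppose every square in the class group of $R$ is represented by an ideal $J\sub R$ with $\Gel(J)=G(J)$. Then $R$ satisfies $\ID_2$.
\end{prop}

\begin{proof}
Let $a\in S=M_2(R)$ be an idempotent of rank one. By Theorem \ref{thm:IDn}(i), we must show that $\Ga_a$ contains every element of $S$ of determinant $1$.

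Write $Va=Iw$, where $I$ is a fractional ideal and $w\in F^2$. Choose an ideal $J\sub R$ in the class of $I^{-2}$ with $\Gel(J)=G(J)$. By Lemma \ref{lem:standard}(iii) we have $Va'\cong I^{-1}\cong IJ$, so $Va'=IJz$ for some $z\in F^2$. In terms of the basis $w,z$ of $F^2$,
\[
S=\begin{pmatrix}R&J\\J^{-1}&R\end{pmatrix},\qquad JS=\begin{pmatrix}J&J^2\\R&J\end{pmatrix},\qquad U_a^+=\begin{pmatrix}1&J\\0&1\end{pmatrix},\qquad U_a^-=\begin{pmatrix}1&0\\J^{-1}&1\end{pmatrix}.
\]
Since $R\sub J^{-1}$, in these coordinates $\Ga_a$ contains $\Gel(J)=G(J)$. Hence it contains every element of $1+JS$ of determinant $1$. If $J=R$ we are done, so suppose $J\neq R$.

By Lemma \ref{lem:cyclic}, both $Va$ and $Va'$ become free of rank one modulo $J$. This gives a determinant-preserving isomorphism $S/JS\cong M_2(R/J)$, under which $U_a^+$ and $U_a^-$ map onto the two unitriangular groups. These generate $\SL_2(R/J)$, because $R/J$ is a finite product of local rings. So if $t\in S$ has determinant $1$, then $t$ is congruent modulo $JS$ to some $t_0\in\Ga_a$. By the previous paragraph $tt_0^{-1}\in\Ga_a$, and so $t\in\Ga_a$.
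\end{proof}

\subsection{Rings of integers}

We need three classical results. Part (i) below is from \cite[Theorem 3.6 and Corollary 4.3]{BMS}, and part (iii) is \cite[Theorem 6.1]{Cohn}. Part (ii) is a special case of the theorem of Vaserstein \cite{Vaserstein}, whose proof was completed by Liehl \cite{Liehl}. That theorem identifies $G(J)/\Gel(J)$ with the relative group $SK_1(R,J)$, which vanishes under the stated hypothesis by \cite[Theorem 3.6]{BMS}.

\begin{thm}\label{thm:arith}
Let $\mathcal O$ be the ring of integers of a number field $F$, and let $R=\mathcal O_\Si$ for a finite, possibly empty, set $\Si$ of primes. Let $m$ be the number of roots of unity in $F$.
\begin{itemize}
\item[\emph{(i)}] $SK_1(R)=0$.
\item[\emph{(ii)}] If $R$ has infinitely many units, and $J$ is a non-zero ideal with $J+mR=R$, then $\Gel(J)=G(J)$.
\item[\emph{(iii)}] If $F=\mathbb Q(\sqrt{-d})$, with $d>0$ square-free and $d\notin\{1,2,3,7,11\}$, then $\EL_2(\mathcal O)\neq\SL_2(\mathcal O)$. \qed
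\end{itemize}
\end{thm}

\begin{thm}\label{thm:number}
Let $\mathcal O$ be the ring of integers of a number field $F$, and let $R=\mathcal O_\Si$ for a finite, possibly empty, set $\Si$ of primes.
\begin{itemize}
\item[\emph{(i)}] $R$ satisfies $\ID_n$ for all $n\geq3$.
\item[\emph{(ii)}] $R$ fails to satisfy $\ID_2$ if and only if $\Si=\varnothing$ and $F=\mathbb Q(\sqrt{-d})$, with $d>0$ square-free and $d\notin\{1,2,3,7,11\}$.
\end{itemize}
\end{thm}

\begin{proof}
(i). This follows from Corollary \ref{cor:SK1}(i) and Theorem \ref{thm:arith}(i).

\pfitem{ii} Suppose first that $R$ has infinitely many units. Every ideal class contains an ideal coprime to $mR$, so $\ID_2$ follows from Theorem \ref{thm:arith}(ii) and Proposition \ref{prop:criterion}.

Otherwise, Dirichlet's unit theorem shows that $\Si=\varnothing$, and that $F$ is $\mathbb Q$ or an imaginary quadratic field $\mathbb Q(\sqrt{-d})$. If $F=\mathbb Q$ or $d\in\{1,2,3,7,11\}$, then $R$ is Euclidean, and Proposition \ref{prop:criterion} applies with $J=R$. In the remaining cases $\ID_2$ fails, by Theorem \ref{thm:arith}(iii) and Corollary \ref{cor:necessary}.
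\end{proof}

\begin{cor}\label{cor:SZ}
The domain $\mathbb Z[\sqrt{10}]$ satisfies $\ID_n$ for all $n\geq2$, but it is not B\'ezout. Thus the conjecture of Salce and Zanardo is false.
\end{cor}

\begin{proof}
This is the ring of integers of $\mathbb Q(\sqrt{10})$, so Theorem \ref{thm:number} applies. The ideal generated by $2$ and $\sqrt{10}$ has norm $2$. It is not principal, since $x^2-10y^2=\pm2$ has no solution modulo $5$.
\end{proof}

\begin{rem}
The Euclidean cases of Theorem \ref{thm:number} are due to Laffey \cite{Laffey}, and the failure of $\ID_2$ in part (ii) was observed by Cossu and Zanardo \cite{CZ1,CZ2}. Vaserstein's theorem was applied to this problem in \cite{CZ2}, in the form $\SL_2(R)=\EL_2(R)$. Since $\mathbb Z[\sqrt{10}]$ has class number $2$, Proposition \ref{prop:criterion} shows that this form is already enough for Corollary \ref{cor:SZ}. Note also that $\mathbb Z[\sqrt{-5}]$ satisfies $\ID_n$ for all $n\geq3$ but not for $n=2$.
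\end{rem}

\subsection{Arbitrary class groups}

A Dedekind domain is B\'ezout precisely when its class group is trivial. Our last result shows that the properties $\ID_n$ place no restriction at all on this group. We use Claborn's theorem \cite{Claborn} that every abelian group is the class group of a Dedekind domain, together with his method of localising a polynomial ring. We also use two standard facts \cite[Sections 7, 8 and 14]{Fossum}: adjoining any set of indeterminates to a Krull domain, or inverting any set of its prime elements, gives a Krull domain with the same divisor class group.

\begin{thm}\label{thm:classgroup}
Every abelian group is the class group of a Dedekind domain that satisfies $\ID_n$ for all $n\geq2$.
\end{thm}

\begin{proof}
Let $D$ be a Dedekind domain with the given class group, and put $A=D[x_1,x_2,\ldots]$. Let $R$ be obtained from $A$ by inverting all of its prime elements. Then $R$ is a Krull domain with the same class group as $D$.

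Call non-zero elements $\alpha,\beta\in A$ \emph{coprime} if no height one prime of $A$ contains both. Suppose this is the case, and let $x$ be an indeterminate occurring in neither. Write $A=A_0[x]$ with $\alpha,\beta\in A_0$. Then $\alpha+\beta x$ lies in no height one prime extended from $A_0$, and it is irreducible over the field of fractions of $A_0$. So its divisor is a single height one prime, with multiplicity one. Thus $\alpha+\beta x$ is a prime element of $A$, and a unit of $R$.

Any non-zero element of $A$ lies in only finitely many height one primes. By prime avoidance, a prime ideal of $A$ of height at least two therefore contains a coprime pair, and hence a unit of $R$. So $R$ is a Krull domain of dimension at most one: i.e., a Dedekind domain.

Next we show that
\begin{equation}\label{eq:sr1}
\text{if $\alpha R+\beta R=R$, then $\alpha+\beta y$ is a unit for some $y\in R$.}
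\end{equation}
This is clear if $\alpha$ or $\beta$ is zero. Otherwise, after multiplying both by a unit, we may assume that $\alpha,\beta\in A$. A height one prime of $A$ containing both generates the unit ideal of $R$, so it contains a prime element of $A$, and is generated by that element. After dividing $\alpha$ and $\beta$ by finitely many such elements, which are units of $R$, we may assume that they are coprime. We then take $y$ to be an indeterminate occurring in neither.

Now let $J$ be a non-zero ideal of $R$, and let $g\in G(J)$ have first row $(\alpha,\beta)$. Multiplying on the right by generators of $\Gel(J)$ allows us to add any multiple of the second entry to the first, and any $J$-multiple of the first entry to the second. Choose a unit $u=\alpha+\beta y$ as in \eqref{eq:sr1}, and note that $1-u\in J$. We may then perform the moves
\[
(\alpha,\beta)\ \to\ (u,\beta)\ \to\ (u,1-u)\ \to\ (1,1-u)\ \to\ (1,0).
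\]
A matrix of determinant $1$ with first row $(1,0)$ is a generator of $\Gel(J)$, so $g\in\Gel(J)$. Thus $\Gel(J)=G(J)$ for every $J$. Proposition \ref{prop:criterion} gives $\ID_2$, and Corollary \ref{cor:SK1}(ii) gives $\ID_n$ for all $n$.
\end{proof}

\begin{rem}
The proof of $\ID_2$ in Theorem \ref{thm:classgroup} uses neither Theorem \ref{thm:K} nor Theorem \ref{thm:arith}, so it disproves the conjecture without any appeal to $K$-theory or arithmetic groups. We do not know whether $\SL_2(R)=\EL_2(R)$ implies $\ID_2$ for every Dedekind domain, or whether condition (iii) of Theorem \ref{thm:ID2} follows from the other two.
\end{rem}

\end{document}
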